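\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\R}{\mathbb R}

\title{On Hydrodynamic Type Systems with a Sole Characteristic Velocity,
Their Poisson Structures and Their Integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonhomogeneous systems $u_t+a(x,u)u_x=f(x,u)$ with $N\ge2$ components and a
scalar velocity $a$ depending on $u$ are studied. All weakly nonlocal Poisson
operators, of any order and rank, that are polynomial in derivatives and
preserved by such a system are found. For $N\ge3$ they have no local part and
correspond to Lie algebras of vector fields with an invariant scalar product.
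The Hamiltonian systems are then characterized by a moment map, which evolves
linearly along characteristics and yields a Lax type representation. For the
generalized Riemann equation $D_t^Nu=0$ with $N\ge3$ it is proved that no
smooth local Hamiltonian structure exists near the rest state, and a local
bi-Hamiltonian structure is constructed near every constant state with
$D_t^{N-1}u\ne0$.
\end{abstract}

\section{Introduction}

A medium without pressure, such as a cold plasma or the self-gravitating dust
of Gurevich and Zybin \cite{GZ}, carries all its state variables along the same
particle paths. In one space dimension its equations have the form
\begin{equation}\label{sys}
u_t=f(x,u)-a(x,u)u_x=:K[u],\qquad u=(u^1,\dots,u^N)^\intercal,
\end{equation}
with one scalar characteristic velocity $a$. The basic example is the
generalized Riemann equation $(\partial_t+u\partial_x)^Nu=0$ of Holm and Pavlov,
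that is,
\begin{equation}\label{Riem}
u^k_t=u^{k+1}-u^1u^k_x,\qquad k=1,\dots,N,\qquad u^{N+1}:=0 .
\end{equation}

Golenia, Pavlov, Popowicz and Prykarpatsky \cite{GPPP} gave Lax type
representations and Poisson operators for \eqref{Riem} at $N=2$ and $N=3$.
Their second operator for $N=3$ was found only to first order in the amplitude.
They also pointed out that systems \eqref{sys} lack a general theory,
comparable with that of Tsarev \cite{Ts} for distinct velocities.

The present paper develops the Hamiltonian part of such a theory. For
\emph{every} system \eqref{sys} in which $a$ depends on $u$, and for every
$N\ge2$, we find \emph{all} invariant weakly nonlocal Poisson operators whose
coefficients are polynomial in derivatives (Proposition~\ref{main}). Their
order and rank are not restricted in advance. For $N\ge3$ they correspond to
finite-dimensional Lie algebras of vector fields, with an invariant scalar
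product, on which the characteristic field acts by a skew derivation. We then
decide which systems are Hamiltonian (Proposition~\ref{ham}). For $N\ge3$ each
of them has a moment map that evolves linearly along characteristics. It
gives a Lax type representation, whose parameter is non-removable under an
explicit rank condition (Proposition~\ref{lax}). For \eqref{Riem} with $N\ge3$
it follows that no smooth local Hamiltonian structure exists near $u=0$
(Proposition~\ref{nogo}). Away from $u^N=0$, on the other hand, we obtain an
exact local bi-Hamiltonian structure for every $N$ (Proposition~\ref{local}).

The case $N=2$ of \eqref{Riem} goes back to \cite{BD,Pav}. After \cite{GPPP},
the case $N=4$ was treated in \cite{PP}, and Lax pairs for all $N$ were found
in \cite{Po,PAPP}. The work \cite{PAPP} also discusses the bi-Hamiltonian
property of the hierarchy and computes Poisson pairs for $N\le4$; for $N=3,4$
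the second operator is given through its inverse. Conservation laws for
$N\le4$ were obtained by changes of variables in \cite{GTLF}. These works
construct particular structures for \eqref{Riem} and do not classify them.
Conditions for nonhomogeneous systems to admit operators of a prescribed
hydrodynamic form are studied in \cite{Ve}. Weakly nonlocal operators were
introduced in \cite{MN}, and purely nonlocal ones built from commuting
hydrodynamic flows are treated in \cite{GLR}.

The building blocks of our answer are familiar. The local term for $N=2$ is the
Marsden--Weinstein bracket on space curves \cite{MW}. The nonlocal term has the
shape known from the chiral WZNW bracket \cite{Fa}. The characteristic fields
of Proposition~\ref{ham} are collective in the sense of \cite{GS}. The main
point here is that nothing else can occur.

\section{The Noether equation and a bound on the differential degree}

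Let $Q\subset\R^{N+1}$ be a convex domain with coordinates
$y=(y^0,\dots,y^N)=(x,u)$, and put $\partial_A=\partial/\partial y^A$. Let $\cO$
be the ring of real analytic functions on $Q$ and let
$\cA=\cO[u_x,u_{xx},\dots]$. The total $x$-derivative is denoted by $\partial$
or by a subscript $x$, and $\partial^ju^i$ has degree $j$. A prime denotes the
Fr\'echet derivative. Repeated indices are summed. We assume throughout that
\[
N\ge2,\qquad a,f^i\in\cO,\qquad \partial a/\partial u\not\equiv0 .
\]

A vector field $X=X^A\partial_A$ on $Q$ has the characteristic $S_X\in\cA^N$,
$S_X^i=X^i-X^0u^i_x$. The map $X\mapsto S_X$ is injective and $\cO$-linear, and
\begin{equation}\label{br}
S_Y'[S_X]-S_X'[S_Y]=S_{[X,Y]} .
\end{equation}
We have $K=S_V$, where $V=a\partial_0+f^i\partial_i$ is the
\emph{characteristic field}, and
\[
K'=-a\partial+M,\qquad M^i_j=\partial_jf^i-u^i_x\,\partial_ja .
\]
The derivation $D_tF=F'[K]+a\partial F$ of $\cA$ equals $V$ on $\cO$ and
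satisfies $[D_t,\partial]=-a_x\partial$. The Noether equation for an operator
$P$ is
\begin{equation}\label{Noe}
L_KP:=P'[K]-K'P-PK'^{*}=0 .
\end{equation}
Everything below rests on the following estimate.

\begin{lemma}\label{deg}
Let $F\in\cA^r$ satisfy $D_tF=(C-ka_x)F$, where $k\in\mathbb Z$ and $C$ is a
matrix over $\cO$. Then $\deg F\le k$. In particular, $F=0$ if $k<0$.
\end{lemma}

\begin{proof}
We pass from graphs to parametrized curves. Let $R=\cO[y^A_j:\ j\ge1]$, where
$y_j^A$ has weight $j$, and let $\delta$ be the derivation with
$\delta y^A=y^A_1$, $\delta y^A_j=y^A_{j+1}$. Extend $V$ to a derivation $\hat V$
of $R$ commuting with $\delta$, and put $\sigma=y^0_1$. Define an $\cO$-algebra
homomorphism
\[
\iota:\cA\to R[\sigma^{-1}],\qquad
\iota(\partial^ju^i)=(\sigma^{-1}\delta)^jy^i .
\]
Its values have weight $0$, and $\iota\partial=\sigma^{-1}\delta\,\iota$. Since
$\hat V\sigma=\delta a=\sigma\,\iota(a_x)$, the derivations $\hat V$ and
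$\sigma^{-1}\delta$ obey the same commutation relation as $D_t$ and $\partial$.
Hence $\iota D_t=\hat V\iota$, and $\hat F=\sigma^k\iota F$ satisfies
$\hat V\hat F=C\hat F$.

Suppose that $\hat F=G/\sigma^n$ with $n\ge1$ and $G\in R^r$ not divisible by
$\sigma$. Then $n(\delta a)G=\sigma(\hat VG-CG)$. Modulo $\sigma$ we have
$\delta a\equiv\sum_{i\ge1}(\partial_ia)y^i_1$, which is not a zero divisor.
This is a contradiction. So $\hat F$ is a polynomial of weight $k$. The
substitution $\sigma=1$, $y^0_j=0$ for $j\ge2$, $y^i_j=\partial^ju^i$ returns
$F$, and the bound follows.
\end{proof}

Let $J$ be the Jacobi matrix of $V$ and let $w=(1,u_x)$ be the tangent vector
of the graph. For $S\in\cA^N$ put $\bar S=(0,S)$. Directly from the
definitions,
\begin{equation}\label{w}
D_tw=(J-a_x)w,\qquad \overline{MS}\equiv J\bar S\pmod w .
\end{equation}
Define a matrix $W$ by $WS=w\wedge\bar S$, and let $\Lambda$ be the matrix by
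which $J$ acts as a derivation on $\bigwedge^2\R^{N+1}$. Then \eqref{w} gives
\begin{equation}\label{W}
D_tW=(\Lambda-a_x)W-WM .
\end{equation}
The components of $WS$ are those of $S$ and of $u_x\wedge S$. Note that
\begin{equation}\label{pt}
\deg WS\le1\quad\Longrightarrow\quad S=S_X\ \text{ for a vector field } X .
\end{equation}
Indeed, $S=S_0+Bu_x$ with $S_0,B$ over $\cO$, and $u_x\wedge Bu_x=0$ forces $B$
to be scalar. We apply these formulas to three kinds of objects.

\emph{Vectors.} Put $\nabla S=S'[K]-K'[S]=D_tS-MS$. Suppose that finitely many
$S_\alpha\in\cA^N$ satisfy $\nabla S_\alpha=\Gamma^\beta_\alpha S_\beta$ with
constant $\Gamma$. By \eqref{W}, Lemma~\ref{deg} applies to the collection
$(WS_\alpha)$ with $k=1$. So each $S_\alpha$ has the form $S_X$.

\emph{Covectors.} Let $\psi'[K]+K'^*\psi=0$, that is,
$D_t\psi=-(M^\intercal+a_x)\psi$. The covector $\check\psi=(-u_x\cdot\psi,\psi)$
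annihilates $w$. Pairing with $w$ and with the vectors $\bar S$, we get from
\eqref{w} that $D_t\check\psi=-(J^\intercal+a_x)\check\psi$. Hence
$\deg\check\psi\le1$. Thus $\psi_i=\omega_{i0}+\omega_{ij}u^j_x$ with
coefficients in $\cO$, and the bound on $u_x\cdot\psi$ makes $\omega_{ij}$ skew.

\emph{Operators.} Let $P=p\,\partial^n+\cdots$ be a matrix pseudodifferential
operator over $\cA$ satisfying \eqref{Noe}. The terms of order $n+1$ in
\eqref{Noe} cancel, and those of order $n$ give
\begin{equation}\label{lead}
D_tp=Mp+pM^\intercal+(n+1)a_xp .
\end{equation}
By \eqref{W}, Lemma~\ref{deg} applies to $WpW^\intercal$ with $k=1-n$. If $n\ge2$,
then $p=0$. If $n=1$, the columns of $p$ are independent of $u_x$ and their
exterior products with $u_x$ vanish, so again $p=0$.

Let $n=0$. Applying \eqref{pt} to the columns and to the rows of $p$ gives
$p=p_0+u_xb^\intercal=p_0+c\,u_x^\intercal$ with $p_0,b,c$ over $\cO$. Since
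$N\ge2$, this forces $b=c=0$. The entries
\[
u^k_xu^l_xp^{ij}-u^i_xu^l_xp^{kj}-u^k_xu^j_xp^{il}+u^i_xu^j_xp^{kl}
\]
of $WpW^\intercal$ are then homogeneous of degree $2$, so they vanish. This says
that the bilinear form $p$ vanishes on the annihilator of every nonzero vector
of $\R^N$. For $N\ge3$ any two covectors lie in such an annihilator, so $p=0$.
For $N=2$ the form is skew:
\[
p=m\epsilon,\qquad
\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad m\in\cO .
\]
For $N=2$ the computation giving \eqref{lead} also shows that, for any vector
field $X$,
\begin{equation}\label{m}
L_{S_X}(m\epsilon)=(Xm-m\operatorname{div}X)\,\epsilon .
\end{equation}
We have proved the following.

\begin{proposition}\label{rigid}
{\rm(a)} Every finite-dimensional $\nabla$-invariant subspace of $\cA^N$ consists
of characteristics $S_X$ of vector fields on $Q$.

{\rm(b)} Every solution $\psi\in\cA^N$ of $\psi'[K]+K'^*\psi=0$ has the form
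$\psi_i=\omega(\partial_i,w)$ for a two-form $\omega$ on $Q$.

{\rm(c)} For $N\ge3$ every pseudodifferential solution of \eqref{Noe} over $\cA$
has negative order. For $N=2$ the differential solutions are exactly
$m\epsilon$, where $m\in\cO$ and $Vm=m\operatorname{div}V$.
\end{proposition}

\section{The weakly nonlocal Poisson structures}

An operator is \emph{weakly nonlocal} if it is a differential operator over
$\cA$ plus a finite sum $\sum A_k\partial^{-1}B_k^\intercal$ with
$A_k,B_k\in\cA^N$.

We use the Wronskian criterion: if $B_1,\dots,B_r\in\cA^N$ are linearly
independent over $\R$, then the columns $(\partial^jB_k)_{j\ge0}$ are
independent over the fraction field of $\cA$. (Differentiate a shortest
relation with one coefficient equal to $1$; all its coefficients turn out to
be constants.) There are two consequences.
\begin{itemize}
\item[(W1)] The map $A\otimes B\mapsto A\partial^{-1}B^\intercal$ is injective on
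$\cA^N\otimes_\R\cA^N$, because
$\partial^{-1}B=\sum_j(-1)^j(\partial^jB)\partial^{-j-1}$.
\item[(W2)] For any finite-dimensional subspace of $\cA^N$ there is a polynomial
function $u(x)$ on an interval $I$ such that no nonzero element of the subspace
vanishes along $u$ on a subinterval. It suffices to choose a jet at which a
maximal Wronskian minor is nonzero and to use analyticity.
\end{itemize}

By (W1), a skew-adjoint weakly nonlocal operator can be written as
\begin{equation}\label{P}
P=P_0+g^{\alpha\beta}S_\alpha\partial^{-1}S_\beta^\intercal .
\end{equation}
Here $P_0$ is a skew-adjoint differential operator, the $S_\alpha$ are linearly
independent over $\R$, and $g^{\alpha\beta}$ is constant, symmetric and
nondegenerate. We raise and lower Greek indices with $g$ and write
$\langle\cdot,\cdot\rangle$ for the corresponding scalar product.

The principal part of $K'$ is scalar, so the local terms produced by the second
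summand of \eqref{P} cancel in \eqref{Noe}. What remains is
\[
L_KP=L_KP_0+g^{\alpha\beta}\big((\nabla S_\alpha)\partial^{-1}S_\beta^\intercal
+S_\alpha\partial^{-1}(\nabla S_\beta)^\intercal\big).
\]
By (W1), the equation $L_KP=0$ is therefore equivalent to
\begin{equation}\label{split}
L_KP_0=0,\qquad \nabla S_\alpha=\Gamma_\alpha^\beta S_\beta,\qquad
\Gamma\ \text{ constant and skew for }\langle\cdot,\cdot\rangle .
\end{equation}
This equivalence holds with any $S_X$ in place of $K$.

We state the Jacobi identity in a form free of integration constants. Fix a
smooth $u(x)$ on an interval $I$ and put $(\phi,\xi)=\int_I\phi\cdot\xi\,dx$.
Call $\phi\in C_c^\infty(I;\R^N)$ \emph{admissible} if $(\phi,S_\alpha)=0$ for all
$\alpha$. Then $\phi\cdot S_\alpha$ has a compactly supported primitive
$\tilde\phi_\alpha$, and $P\phi=P_0\phi+\tilde\phi^\alpha S_\alpha$. The variation of
$(\phi,P\psi)$ in a direction $\xi$ is the skew form
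\[
\Delta_\xi(\phi,\psi)=\int_I\big(\phi\cdot P_0'[\xi]\psi
+\tilde\psi^\alpha\,\phi\cdot S_\alpha'[\xi]
-\tilde\phi^\alpha\,\psi\cdot S_\alpha'[\xi]\big)dx .
\]
The operator $P$ is \emph{Poisson} if, for all $u$ and all admissible
$\phi,\psi,\chi$,
\begin{equation}\label{Jac}
\Delta_{P\chi}(\phi,\psi)+\Delta_{P\phi}(\psi,\chi)+\Delta_{P\psi}(\chi,\phi)=0 .
\end{equation}
The usual formal identity, in which total derivatives are discarded
\cite{CLV}, implies \eqref{Jac}. The operators found below satisfy the formal
identity too, so both definitions give the same classification.

For a functional $H$ with density in $\cA$, the equality $K=P\grad H$ means that
there are $h_\alpha\in\cA$ with
\begin{equation}\label{PH}
\partial h_\alpha=S_\alpha\cdot\grad H,\qquad K=P_0\grad H+h^\alpha S_\alpha .
\end{equation}
The next fact is standard for differential operators \cite[Chapter~7]{Ol}.

\begin{lemma}\label{pres}
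If $P$ is Poisson, $X$ is any vector field and $S_X=P\grad H$, then
$L_{S_X}P=0$.
\end{lemma}

\begin{proof}
In this proof write $K=S_X$, $B=L_KP_0$ and
$T_\alpha=S_\alpha'[K]-K'[S_\alpha]$. Choose $u$ by (W2) for the span of the
$S_\alpha$, the $T_\alpha$ and the columns of the coefficients of $B$. Covectors
supported in any given subinterval then realize arbitrary values of the
integrals $(\chi,S_\alpha)$. Consequently, a covector $\chi$ given on a compact
subinterval, together with any primitives $\tilde\chi_\alpha$ there, extends to
an admissible one.

Let $\phi,\psi$ be admissible. Take an admissible $\chi$ such that
$\chi=\grad H$ and $\tilde\chi_\alpha=h_\alpha$ on an interval containing the
supports of $\phi$ and $\psi$. Varying \eqref{PH} and integrating by parts gives
\[
(\phi,K'[\xi])=\Delta_\xi(\phi,\chi)-\big(P\phi,(\grad H)'[\xi]\big).
\]
Since $(\grad H)'$ is self-adjoint, \eqref{Jac} becomes
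$\Delta_K(\phi,\psi)+(\psi,K'P\phi)-(\phi,K'P\psi)=0$. As the principal part of
$K'$ is scalar, this reads
\begin{equation}\label{test}
\int_I\big(\phi\cdot B\psi+\tilde\psi^\alpha\,\phi\cdot T_\alpha
-\tilde\phi^\alpha\,\psi\cdot T_\alpha\big)dx=0 .
\end{equation}

First let $\phi$ be supported in a subinterval on which $\psi=0$ and
$\tilde\psi$ is an arbitrary constant. Then $(\phi,T_\alpha)=0$ for all such
admissible $\phi$. So $T_\alpha=\Gamma^\beta_\alpha S_\beta$ with constant
$\Gamma$ on that subinterval, and hence identically. Now \eqref{test} becomes
\[
(\phi,B\psi)+\int_I\langle\tilde\phi_x,(\Gamma+\Gamma^*)\tilde\psi\rangle\,dx=0,
\]
where $\Gamma^*$ is the adjoint for $\langle\cdot,\cdot\rangle$.

Next take disjoint intervals $I_1<I_2<I_3<I_4$. Let $\phi$ be supported in
$I_1\cup I_3$, with $\tilde\phi=b$ between them, and let $\psi$ be supported in
$I_2\cup I_4$, with $\tilde\psi=c$ between them. We get
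$\langle b,(\Gamma+\Gamma^*)c\rangle=0$ for arbitrary $b,c$. So $\Gamma$ is skew.

Finally, $(\phi,B\psi)=0$ for all admissible $\phi,\psi$. Thus $B\psi$ is a constant
combination of the $S_\alpha$. It has compact support, so it is zero. Since
$\psi$ is arbitrary on compact subintervals, $B$ vanishes along $u$, and hence
identically. This is \eqref{split}.
\end{proof}

Now let $P$ be a Poisson operator with $L_KP=0$. By \eqref{split}, \eqref{br} and
Proposition~\ref{rigid},
\begin{equation}\label{form}
P=m\epsilon+g^{\alpha\beta}S_{X_\alpha}\partial^{-1}S_{X_\beta}^\intercal,
\qquad [V,X_\alpha]=\Gamma^\beta_\alpha X_\beta ,
\end{equation}
where the first term is absent for $N\ge3$. Each $S_{X_\alpha}$ has the form
$P\grad0$, with constant $h$ in \eqref{PH}. By Lemma~\ref{pres} it preserves
$P$, so \eqref{split} holds with $S_{X_\alpha}$ in place of $K$. By \eqref{br},
the $X_\alpha$ span a Lie algebra $\fg$ on which every
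$\operatorname{ad}X_\alpha$ is skew. By \eqref{m},
$X_\alpha m=m\operatorname{div}X_\alpha$.

Conversely, assume these conditions on $\fg$ and $m$, and regard
$\tilde\phi=\tilde\phi^\alpha X_\alpha$ as a $\fg$-valued function. We check
\eqref{Jac}, using
\[
S_\alpha'[\tilde\chi^\gamma S_\gamma]
=\tilde\chi^\gamma S_\alpha'[S_\gamma]-X^0_\alpha\tilde\chi^\gamma_xS_\gamma .
\]
Consider first the part of the integrand that does not contain $m$. The terms
coming from the last summand above are
\[
\sum_{\rm cyc}X^0_\alpha\big(\tilde\phi^\alpha\langle\tilde\chi_x,\tilde\psi_x\rangle
-\tilde\psi^\alpha\langle\tilde\chi_x,\tilde\phi_x\rangle\big)=0 .
\]
By \eqref{br} and the invariance of the scalar product, the others give
\begin{equation}\label{total}
\sum_{\rm cyc}\tilde\psi^\alpha\tilde\chi^\gamma\,\phi\cdot S_{[X_\gamma,X_\alpha]}
=\sum_{\rm cyc}\langle\tilde\phi_x,[\tilde\chi,\tilde\psi]\rangle
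=\partial\langle\tilde\phi,[\tilde\chi,\tilde\psi]\rangle .
\end{equation}
This settles $N\ge3$. For $N=2$ the part quadratic in $m$ is, at each point, an
alternating trilinear form on $\R^2$, so it vanishes. After one integration by
parts, the part linear in $m$ is
\[
\sum_{\rm cyc}\Big(\tilde\chi^\alpha\,\phi\cdot L_{S_\alpha}(m\epsilon)\psi
-m\,(\chi\cdot X^0_\alpha S^\alpha)(\phi\cdot\epsilon\psi)\Big).
\]
The first summand vanishes by \eqref{m}. The cyclic sum of the second is again
an alternating trilinear form on $\R^2$. We arrive at the main result.

\begin{proposition}\label{main}
A weakly nonlocal operator over $\cA$ is a Poisson operator preserved by the
system \eqref{sys} if and only if it has the form \eqref{form}, where
\begin{itemize}
\item[\rm(i)] the $X_\alpha$ are a basis of a finite-dimensional Lie algebra $\fg$
of vector fields on $Q$, and $g_{\alpha\beta}$ is a nondegenerate invariant
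scalar product on $\fg$;
\item[\rm(ii)] $[V,\fg]\subset\fg$, and $\Gamma=\operatorname{ad}V|_\fg$ is skew;
\item[\rm(iii)] $m=0$ if $N\ge3$; if $N=2$, then $m\in\cO$ and
$Xm=m\operatorname{div}X$ for $X=V$ and for all $X\in\fg$.
\end{itemize}
The operator determines $m$, $\fg$ and the scalar product uniquely.
\end{proposition}

Uniqueness follows from (W1). Some authors take
$\partial^{-1}$ with kernel $\frac12\operatorname{sgn}(x-x')$ and require
\eqref{Jac} for all test covectors, as in \cite{GLR}. Then \eqref{total} leaves
a boundary term, and exactly the abelian algebras $\fg$ survive.

Two operators \eqref{form} with $m=0$ are compatible if their algebras commute.
Indeed, any linear combination of the two tensors
$g^{\alpha\beta}X_\alpha\otimes X_\beta$ is invariant under the sum of the algebras.
The smallest subspace whose tensor square contains this combination is
therefore an ideal, and it satisfies (i).

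\section{The Hamiltonian analysis and Lax type representation}

Let $K=P\grad H$ with a weakly nonlocal Poisson operator $P$. By
Lemma~\ref{pres}, Proposition~\ref{main} describes $P$. Put $\psi=\grad H$. By
\eqref{PH}, $\psi\cdot K=h^\alpha\partial h_\alpha$ is a total derivative. Its
variational derivative vanishes, so $\psi'[K]+K'^*\psi=0$. By
Proposition~\ref{rigid}(b), $\psi_i=\omega(\partial_i,w)$. The $(i,j)$ entry of
$\psi'-\psi'^*$ is $-d\omega(\partial_i,\partial_j,w)$, and so $d\omega=0$. As $Q$ is
convex, $\omega=dA$ for a one-form $A$, and we may take $H=\int A(w)\,dx$.

The first equation in \eqref{PH} now reads $\partial h_\alpha=\omega(X_\alpha,w)$.
Its right side has degree at most $1$, so $h_\alpha\in\cO$. Thus \eqref{PH} is
equivalent to
\begin{equation}\label{mom}
i_{X_\alpha}\omega=dh_\alpha,\qquad
V=h^\alpha X_\alpha+m\,(\omega_{12}\partial_0+\omega_{20}\partial_1+\omega_{01}\partial_2),
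\end{equation}
where the last term is absent for $N\ge3$. Conversely, \eqref{mom} with a closed
$\omega$ gives \eqref{PH}. Regard $h=(h^\alpha)$ as a map $Q\to\fg$; it is a moment
map for $\omega$.

Suppose that $m=0$. Then $i_V\omega=\frac12d\langle h,h\rangle$, so $L_V\omega=0$ and
\[
d(Vh_\alpha)=i_{[V,X_\alpha]}\omega=\Gamma^\beta_\alpha\,dh_\beta .
\]
Since $\Gamma$ is skew, $Vh=-\Gamma h+c$ with a constant $c\in\fg$. But
\[
0=[V,V]=(Vh^\alpha)X_\alpha+h^\alpha[V,X_\alpha]=c^\alpha X_\alpha ,
\]
so $c=0$. This gives the following criterion.

\begin{proposition}\label{ham}
Let $N\ge3$. The system \eqref{sys} has a weakly nonlocal Hamiltonian
structure over $\cA$ if and only if there are a Lie algebra $\fg$ as in {\rm(i)}, a
closed two-form $\omega$ and functions $h_\alpha\in\cO$ such that
\[
i_{X_\alpha}\omega=dh_\alpha,\qquad V=h^\alpha X_\alpha .
\]
The Hamiltonian is $\int A(w)\,dx$ with $dA=\omega$, and the moment map satisfies
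the linear equation with constant coefficients
\begin{equation}\label{lin}
D_th=-\Gamma h .
\end{equation}
For $N=2$ the criterion is \eqref{mom}, with
$X_\alpha m=m\operatorname{div}X_\alpha$.
\end{proposition}

In particular, $h(t)=e^{-t\Gamma}h(0)$ along each characteristic. The case $N=2$
is exceptional: there $m=1$, $\fg=0$ makes the system Hamiltonian for every
divergence-free field $V$.

If the $X_\alpha$ form a frame on $Q$, then (i) and (ii) already imply that the
system is Hamiltonian. To see this, define $h$ by $V=h^\alpha X_\alpha$ and write
$h_X=\langle h,X\rangle$. Expanding $[V,Y]=\Gamma Y$ gives
\[
Yh_X=h_{[Y,X]}-\langle\Gamma Y,X\rangle,\qquad X,Y\in\fg .
\]
This is skew in $X,Y$, so $\omega(X,Y)=Yh_X$ defines a two-form with
$i_X\omega=dh_X$. It is closed because, for $Z\in\fg$,
\[
d\omega(Z,X,Y)=(L_Z\omega)(X,Y)=Y\big(Zh_X-h_{[Z,X]}\big)=0 .
\]

We turn to Lax type representations. Let $\theta$ be a $\fg$-valued one-form on
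$Q$ with $L_V\theta=-\Gamma\theta$. There are two natural choices. In the
Hamiltonian case with $m=0$, take $\theta=dh$ and use \eqref{lin}. If the tensor
field $G=g^{\alpha\beta}X_\alpha\otimes X_\beta$ is nondegenerate on $Q$, take
$\theta_\alpha=G^{-1}(X_\alpha,\cdot)$ and use $L_VG=0$, which follows from (ii). For
this second choice $\langle\theta,\theta\rangle=G^{-1}$.

On the space $\fg\oplus\R$ define
\[
\rho(b)=\begin{pmatrix}0&b\\-\langle b,\cdot\rangle&0\end{pmatrix},\qquad
q=\begin{pmatrix}-\Gamma&0\\0&0\end{pmatrix},\qquad b\in\fg .
\]
Since $\Gamma$ is skew, $[q,\rho(b)]=-\rho(\Gamma b)$. By \eqref{w},
$(D_t+a_x)\theta(w)=-\Gamma\theta(w)$. Hence $\ell=\lambda\rho(\theta(w))$ satisfies
$\ell_t+(a\ell)_x=[q,\ell]$, which is the compatibility condition of
\begin{equation}\label{Lax}
\Psi_x=\ell\,\Psi,\qquad \Psi_t=(q-a\ell)\Psi .
\end{equation}

To test the parameter we use the characteristic elements
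$C_i=\sum_j(\operatorname{ad}\ell-\partial)^j\,\partial\ell/\partial(\partial^ju^i)$.
Under local gauge transformations they change by conjugation \cite{Ma,Sa}. For
$Y=c^i\partial_i$ with constant $c^i$,
\[
c^iC_i=\lambda\rho\big(d\theta(Y,w)\big)
+\lambda^2\big[\rho(\theta(w)),\rho(\theta(Y))\big].
\]
The coefficient of $\lambda^4$ in the gauge invariant
$\operatorname{tr}(c^iC_i)^2$ is $-2$ times the Gram determinant of $\theta(w)$ and
$\theta(Y)$. A generic two-plane is spanned by vectors of the form $w$ and $Y$.
So this coefficient is nonzero for some $w$ and $Y$ whenever the quadratic form
$\langle\theta,\theta\rangle$ has rank at least $2$ at some point. We obtain the
following.

\begin{proposition}\label{lax}
For $N\ge3$, every system \eqref{sys} with a weakly nonlocal Hamiltonian
structure over $\cA$ has the Lax type representation \eqref{Lax} with
$\theta=dh$. Its parameter cannot be removed by a local gauge transformation if
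$\langle dh,dh\rangle$ has rank at least $2$ somewhere. For $N\ge2$, every system
preserving an operator \eqref{form} with nondegenerate $G$ has a representation
\eqref{Lax} with a non-removable parameter.
\end{proposition}

When $G$ is degenerate and $\langle dh,dh\rangle$ has rank at most $1$, we make no
claim about the parameter.

\section{The generalized Riemann type hierarchy}

For \eqref{Riem} we have $V=\sum_{k=0}^{N}y^{k+1}\partial_k$, where $y^{N+1}:=0$. We
write $z=u^N$.

The known weakly nonlocal operators come from abelian algebras. Let $n$ be the
largest even integer not exceeding $N$, and take
\[
X_k=\partial_k\ \ (0\le k\le n),\qquad g^{jk}=(-1)^j\delta_{j+k,n},\qquad
h^k=y^{k+1},
\]
\[
\omega=\tfrac12\sum_{k=0}^{n+1}(-1)^kdy^k\wedge dy^{n+1-k}.
\]
These data satisfy \eqref{mom} with $m=0$. For $N=3$ and $(u^1,u^2)=(u,v)$ they
give $P=-\eta$ and $H=\int(vu_x-z)\,dx$, where $\eta$ is the operator of
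\cite[Section~5]{GPPP}. For $N=2$ the fields $X_k$ are divergence-free, and
Proposition~\ref{main} recovers the compatibility with $\epsilon$. It also shows
that the $x$-independent local operators over $\cA$ are exactly $m(z)\epsilon$.

Non-abelian algebras occur as well. Let $N\ge4$ be even. On $\R^{N+1}$, with basis
$e_0,\dots,e_N$ and the scalar product above, let the nonzero brackets be
\[
[e_{N-2},e_{N-1}]=e_0,\qquad [e_{N-2},e_N]=e_1,\qquad [e_{N-1},e_N]=e_2 .
\]
The Jacobi identity needs checking only on $e_{N-2},e_{N-1},e_N$, where each of
its terms is zero. The algebra is nilpotent of step at most $3$, and
$\langle[\cdot,\cdot],\cdot\rangle=dy^{N-2}\wedge dy^{N-1}\wedge dy^N$. The linear field
$V$ preserves this three-form and the scalar product, so it generates isometric
automorphisms. The left and right invariant fields in exponential coordinates
are
\[
X^\pm_b(y)=b\pm\tfrac12[y,b]+\tfrac1{12}[y,[y,b]] .
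\]
They form two mutually commuting frames, each satisfying (i) and (ii). They do
not depend on $x$, because $e_0$ is central. By Sections 3 and 4 they define two
compatible Hamiltonian structures for \eqref{Riem}.

\medskip
Near the rest state $u=0$ the assumption of polynomial dependence on
derivatives can be dropped. Give $u^k$ and all its $x$-derivatives weight $k$,
and give $x$ and $\partial$ weight $0$. Then $K^k$ has weight $k+1$. Let $P_0$ be a
differential solution of \eqref{Noe} whose coefficients are smooth near the zero
jet, for $x$ in some interval. Expand them in Taylor series in $u,u_x,\dots$. Let
$P_{[\nu]}$ be the part whose $(i,j)$ entry has weight $\nu+i+j$. It is polynomial
in $u,u_x,\dots$. Since $L_K$ raises $\nu$ by one, each $P_{[\nu]}$ satisfies
\eqref{Noe}.

Here $\delta a=y^1_1$ is not a zero divisor even when the coefficients are merely
smooth in $x$. So Lemma~\ref{deg} and Proposition~\ref{rigid}(c) apply, and for
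$N\ge3$ all $P_{[\nu]}$ vanish. Hence $P_0$ is flat at $u=0$, and so is
$P_0\grad H$ for any smooth local $H$. But $K$ is not flat. Since a local
Hamiltonian structure satisfies \eqref{Noe} \cite[Chapter~7]{Ol}, none exists.

Now let the weakly nonlocal operator \eqref{P} satisfy \eqref{Noe} and have
coefficients analytic near the zero jet. The derivation of \eqref{split} is
valid over analytic germs. By the preceding argument, $P_0=0$ for $N\ge3$ and
$P_0=m(x,u)\epsilon$ for $N=2$. Split each $S_\alpha$ into parts whose $i$th entry
has weight $\nu+i$. As $\nabla$ raises $\nu$ by one, it is nilpotent on the
finite-dimensional span of the $S_\alpha$. A power of $\nabla$ therefore kills each
homogeneous part, and by Proposition~\ref{rigid}(a) each part has the form
$S_X$. Hence so does $S_\alpha$. We summarize.

\begin{proposition}\label{nogo}
For $N\ge3$ the system \eqref{Riem} has no local Hamiltonian structure, of any
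order or rank, whose coefficients and Hamiltonian density are smooth near the
rest state. For $N\ge2$, every invariant weakly nonlocal Poisson operator with
coefficients analytic near the rest state is one of those in
Proposition~\ref{main}.
\end{proposition}

The approximate second operator of \cite[Section~5]{GPPP} has a nonzero
differential part. By Proposition~\ref{rigid}(c), it cannot be completed to an
exact solution of \eqref{Noe} over $\cA$, even on the half-space $z>0$. Exact
local operators do exist once denominators containing derivatives are allowed.

To construct them we straighten $V$ by the method of characteristics, which was
applied to \eqref{Riem} in \cite{PP}. For $z\ne0$ put
\[
\tau=\frac{y^{N-1}}{z},\qquad I_k=\sum_{j=0}^{N-k}\frac{(-\tau)^j}{j!}\,y^{k+j},
\qquad k=0,\dots,N .
\]
Then $V\tau=1$, $VI_k=0$, $I_{N-1}=0$, $I_N=z$, and $y^k=\sum_j\tau^jI_{k+j}/j!$. So
$s=I_0$ and $\zeta=(\tau,z,I_1,\dots,I_{N-2})$ are coordinates in which
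$V=\partial/\partial\tau$ and $\partial_0=\partial/\partial s$. The difference $s-x$ depends
only on $u$, and $D_ts_x=-u^1_xs_x$. Hence the set
\[
\mathcal U=\{z\ne0,\ s_x>0\}
\]
is invariant under the flow and contains all constant states with $z\ne0$.

On $\mathcal U$ we take $s$ as the independent variable. The system becomes
$\tau_t=1$, $z_t=0$, $I_{k,t}=0$. Consider the block diagonal operators
\[
B_1=\epsilon\oplus\bigoplus_{k=1}^{N-2}\partial_s,\qquad
B_2=z^{-1}\epsilon\oplus\bigoplus_{k=1}^{N-2}(I_k\partial_s+\partial_sI_k).
\]
Every linear combination of them is Poisson. Indeed, its blocks involve disjoint
sets of fields, the first has the form $m\epsilon$, and each of the others is the
standard operator $b\,\partial_s+\partial_s b$ with $b$ affine in $I_k$. For
$H_j=\frac1j\int z^j\,ds$, $j\ge1$, we have
\[
B_1\grad H_j=B_2\grad H_{j+1}=(z^{j-1},0,\dots,0)^\intercal ,
\]
and $j=1$ is our flow. The $H_j$ are in involution for both operators.

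Let $\Sigma$ be the matrix with columns $S_{\partial/\partial\zeta^i}$. It is invertible
because $s_x\ne0$. Variations and gradients transform by
$\delta u=\Sigma\,\delta\zeta$ and $\grad_\zeta=s_x^{-1}\Sigma^\intercal\grad_u$, and
such a point transformation preserves the Poisson property \cite{Ol2}. We reach
the last result.

\begin{proposition}\label{local}
For every $N\ge2$ the system \eqref{Riem} is bi-Hamiltonian on $\mathcal U$:
\[
K=P_1\grad H_1=P_2\grad H_2,\qquad
P_i=\Sigma\,B_i\,s_x^{-1}\Sigma^\intercal,\qquad
H_j=\frac1j\int z^js_x\,dx ,
\]
where $\partial_s=s_x^{-1}\partial$. The operators $P_1,P_2$ are compatible,
$x$-independent differential operators. Their only denominators are powers of
$z$ and $s_x$. The $H_j$ form an infinite Lenard chain of local conservation laws
in involution.
\end{proposition}

For $N=2$ one finds $\det\Sigma=zs_x$, so that $P_1=z\epsilon$ and $P_2=\epsilon$.
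The denominators cancel, and $P_2$ is the canonical structure of \cite{GPPP}. For
$N\ge3$, Propositions \ref{rigid} and \ref{nogo} show that no such cancellation is
possible, for these or for any other local structures. Operators that are
nonlocal but not weakly nonlocal are not classified here; for them we have only
the order bound of Proposition~\ref{rigid}(c).

\end{document}
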